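\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Acts}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\VPT}{V_{\mathrm{PT}}}

\title{Optimal Robust Mechanisms for Teams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A principal hires a team of agents and knows only some of their actions. Dai and Toikka (Econometrica 2022) found the deterministic contract with the best worst-case payoff, and Peng and Tang (2024) improved on it with a public lottery over linear contracts. We solve the problem over \emph{all} mechanisms, including those that screen the agents, compare their reports, or give them private instructions. The optimal guarantee is the value of an explicit covering program. It is approached by linear contracts whose shares are drawn in secret, with no message from any agent.

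Secrecy changes the answer. There are teams for which every public lottery guarantees nothing, while secret linear contracts guarantee a constant fraction of the known first-best surplus. With $n$ agents, the productivity needed for a positive guarantee can fall by a factor of $(1/e+o(1))\ln n$, and this is tight. For budget-balanced partnerships we prove the opposite: no mechanism guarantees more surplus than fixed profit shares.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the problem of moral hazard in teams~\cite{holmstrom}, several agents take hidden and costly actions that jointly determine an observable output. Carroll~\cite{carroll} asked how to write a contract when only some of the available actions are known. He showed that, for one agent, a linear contract has the best worst-case payoff among deterministic contracts. Dai and Toikka~\cite{dt} proved the same for teams, both for a principal who maximizes profit and for a partnership that maximizes surplus. They also found that free riding is severe. Their guarantee is positive only if some known action profile has expected output above $(\sum_i\sqrt{c_i})^2$, where the $c_i$ are its costs.

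These results are read as explanations of linear contracts, so it matters whether they survive when the principal has more instruments. Kambhampati~\cite{k23} showed that randomization helps. For one agent the question is now settled: a log-uniform lottery over linear contracts is optimal, and screening adds nothing~\cite{pt,kpttv}. For teams, Peng and Tang~\cite{pt} constructed a lottery over linear contracts, with a guarantee that we call $\VPT$. They conjectured that it is the best lottery whose realization is announced to the agents.

With a team, however, public lotteries are a small part of what the principal can do. He can ask the agents about the technology and compare their answers. He can also give them correlated private instructions and make each wage depend on all of them. Such devices are powerful when the technology is known~\cite{myerson,ro,rahman,cbcg}. What is the best guarantee of an arbitrary mechanism, and does it still come from linear contracts?

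In this paper, we answer both questions for every known technology. A \emph{secret linear contract} draws a vector of output shares and sends each agent a private signal about the draw. It asks the agents for nothing.
\begin{itemize}
\item \textbf{Secret linear contracts are optimal among all mechanisms} (Theorem~\ref{thm:main}). Up to any $\varepsilon>0$, they guarantee the value of an explicit program, and a single technology holds every mechanism down to that value. This is true with unrestricted wages, and also when total wages may never exceed output.
\item \textbf{The optimal guarantee can exceed $\VPT$} (Section~\ref{sec:compare}). This happens with two agents, even if wages never exceed output. With unrestricted wages, there are teams of every size $n\ge 2$ for which public lotteries guarantee zero and secret linear contracts guarantee a constant fraction of the known first-best surplus. The threshold of Dai and Toikka can be lowered by a factor of $(1/e+o(1))\ln n$, and by no more.
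\item \textbf{In a partnership, fixed profit shares are optimal among all mechanisms} (Theorem~\ref{thm:partner}). Mixed strategies and mediation can restore approximate efficiency in partnerships with a known technology~\cite{lm,ro}. They add nothing to the robust guarantee under limited liability.
\end{itemize}

The main difficulty is the lower bound. One contract must have a good equilibrium in every game that the agents might be playing. The arguments in~\cite{dt,pt} use the fact that announced linear contracts induce a potential game, and secret shares destroy this property. We restore it for one layer of signals, by adding a rare event whose probabilities solve a linear system. Local incentive constraints then carry the guarantee from that layer to all the others.

Several of our tools come from earlier work. Mixing known output distributions with zero is due to Carroll~\cite{carroll}, the potential function to Dai and Toikka~\cite{dt}, and the use of linear programming duality for randomized contracts to Peng and Tang~\cite{pt}. Long chains of actions that undercut one another appear in~\cite{k24}. Our use of ordered signals, local constraints and a shift of index between two bounds follows Brooks and Du~\cite{bd}, who study unknown information structures. Other roles for information in team contracts are studied by Halac, Lipnowski and Rappoport~\cite{hlr}, where private offers remove bad equilibria, and by D\"utting et al.~\cite{dltw}, where a public signal concerns a state with a known prior.

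Section~\ref{sec:model} gives the model and Section~\ref{sec:lp} the programs. Section~\ref{sec:main} proves the main theorem and compares secret with public contracts. Section~\ref{sec:partner} treats partnerships.

\section{Model}
\label{sec:model}

We use the team model of~\cite{dt,pt} and enlarge the set of instruments.

\paragraph{Technologies.} There are $n$ agents. Output lies in a finite set $\Y\subset\R_+$ with $0\in\Y$ and $\bar y=\max\Y>0$. A technology consists of a finite set of profiles $\Acts=\Acts_1\times\dots\times\Acts_n$, a cost $c(a_i)\ge0$ for each individual action, and an output distribution $F(a)\in\Delta(\Y)$ for each profile. We write $f(a)=\E_{F(a)}[y]$. The agents know the technology. The principal knows only a technology on a product set $\Acts_0\subseteq\Acts$, on which the true costs and distributions agree with the known ones. Each agent has a known action of cost zero.

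We treat the action sets of different agents as disjoint. Let $R$ be the set of all known individual actions, write $c_r=c(r)$, and let $R^+=\{r\in R:c_r>0\}$. We write $r\in a$ if $r$ is a coordinate of $a$, and set
\[
\kappa(a)=\sum_{i=1}^n\sqrt{c(a_i)}~.
\]

\paragraph{Contracts and Budgets.} A contract is a function $w:\Y\to\R_+^n$. Agent $i$ receives $w_i(y)-c(a_i)$, the principal receives $y-\sum_iw_i(y)$, and all are risk neutral. For $B\in[1,\infty)$, a contract has \emph{budget} $B$ if $\sum_iw_i(y)\le By$ for all $y$. Thus $B=1$ means that wages are paid out of output. The value $B=\infty$ means no restriction, as in~\cite{pt}.

\paragraph{Secret Linear Contracts.} A secret linear contract is a finitely supported distribution over pairs $(\tau,\alpha)$, where $\tau=(\tau_1,\dots,\tau_n)$ is a profile of signals and $\alpha\in\R_+^n$ is a vector of shares. It has budget $B$ if always $\sum_i\alpha_i\le B$. Events occur in this order:
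\begin{enumerate}
\item The principal announces and commits to the distribution.
\item The adversary chooses $\Acts\supseteq\Acts_0$.
\item The pair $(\tau,\alpha)$ is drawn. Agent $i$ sees only $\tau_i$, and the agents act simultaneously.
\item Output $y$ is realized and agent $i$ is paid $\alpha_iy$.
\end{enumerate}

\paragraph{General Mechanisms.} A mechanism may use any protocol of communication and randomization, and may choose the contract as a function of the whole transcript. Actions remain simultaneous and hidden. Following Myerson~\cite{myerson}, we cover all mechanisms by one definition. An \emph{obedient plan} for a technology is a distribution $\pi\in\Delta(\Acts)$ and a contract $w^a$ for each $a\in\Acts$ such that, for all $i$, $a_i$ and $a_i'$,
\begin{equation}
\label{eq:obey}
\sum_{a_{-i}}\pi(a)\Big(\E_{F(a)}[w_i^a(y)]-c(a_i)-\E_{F(a_i',a_{-i})}[w^a_i(y)]+c(a_i')\Big)\ge0~.
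\end{equation}
Every equilibrium of every mechanism gives an obedient plan with the same budget and payoffs. Take $\pi$ to be the distribution of play and $w^a$ the expected contract given $a$. Then \eqref{eq:obey} holds because agent $i$ could replace $a_i$ by $a_i'$ and change nothing else in her behavior.

\paragraph{Equilibrium Selection.} As in~\cite{dt,pt}, the agents play the mixed equilibrium that the principal prefers. Some selection is unavoidable for $n\ge2$: if each agent has a free action that forces output to zero, it is an equilibrium for all of them to take it. We define
\begin{align*}
\underline V_B&=\sup_{\text{secret linear contracts}}\ \ \inf_{\Acts\supseteq\Acts_0}\ \ \max_{\text{equilibria}}\ \ \text{principal's expected payoff},\\
\overline V_B&=\inf_{\Acts\supseteq\Acts_0}\ \ \sup_{\text{obedient plans}}\ \ \text{principal's expected payoff},
\end{align*}
where all contracts have budget $B$. The best guarantee over all mechanisms lies between $\underline V_B$ and $\overline V_B$. In the second quantity the principal is even told the technology before he moves.

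\section{Linear Programs for Robust Team Mechanisms}
\label{sec:lp}

We first describe the adversary's problem informally. Below each known action $r$ he places a ladder of cheaper actions $(r,t)$, $t\ge0$, where $(r,0)=r$. Increasing $t$ saves cost at rate $m_r(t)$, so the integral of $m_r$ is at most $c_r$. When the agents play $(a_i,t_i)_{i}$, expected output is $g_a(t)$.

An agent with share $\alpha_i$ loses utility at rate $-\alpha_i\partial_ig_a(t)-m_{a_i}(t_i)$ by increasing $t_i$. In equilibrium this is nonnegative on average. Add these losses to the principal's payoff $(1-\sum_i\alpha_i)g_a(t)$ and maximize over the shares. The resulting bound suggests the following program, whose value we call $V_B$:
\begin{align*}
\label{P}
\inf_{v,g,m}:\quad & v \tag{P}\\
\text{subject to}:\quad & g_a(t)+B\max_i\big(-\partial_ig_a(t)-g_a(t)\big)^+\le v+\sum_im_{a_i}(t_i) && \forall a\in\Acts_0,\ t\in\R_+^n\\
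& g_a(0)=f(a),\qquad 0\le g_a\le f(a) && \forall a\in\Acts_0\\
& m_r\ge0,\qquad \textstyle\int_0^\infty m_r(t)\dd t\le c_r && \forall r\in R
\end{align*}
Here each $g_a$ is continuously differentiable and each $m_r$ is continuous. For $B=\infty$ the positive part must vanish, and the best choice is $g_a(t)=f(a)e^{-|t|}$, where $|t|=\sum_it_i$. So we define $V_\infty$ by the covering program
\begin{align*}
\label{Pinf}
\inf_{v,m}:\quad & v \tag{P$_\infty$}\\
\text{subject to}:\quad & f(a)\,e^{-|t|}\le v+\sum_im_{a_i}(t_i) && \forall a\in\Acts_0,\ t\in\R_+^n\\
& m_r\ge0,\qquad \textstyle\int_0^\infty m_r(t)\dd t\le c_r && \forall r\in R
\end{align*}
A profile of free actions shows that $V_B\ge0$ for all $B$.

\paragraph{A finite version.} Fix an integer $N\ge2$ and let $K=N^2$. Below, $a$ ranges over $\Acts_0$, $k$ ranges over $\{0,\dots,K\}^n$, and $\one_i$ is the $i$-th unit vector. The variables are $v\in\R$ and nonnegative numbers $G_a(k)$, $z_a(k)$ and $C_r(j)$ for $0\le j\le K+1$. We abbreviate $d_r(j)=N(C_r(j)-C_r(j+1))$.
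\begin{align*}
\label{primal}
\min:\quad & v \tag{Primal}\\
\text{subject to}:\quad & G_a(k)+Bz_a(k)\le v+\sum_id_{a_i}(k_i) && \forall a,k\\
& (N-1)G_a(k)-NG_a(k+\one_i)\le z_a(k) && \forall a,k,i\text{ with }k_i<K\\
& G_a(0)=f(a),\qquad C_r(0)=c_r && \forall a,r
\end{align*}
For $B=\infty$ we fix $z=0$ and read $Bz$ as $0$. The program is feasible, with $G_a$ and $C_r$ constant. It is bounded below by $0$, by the first constraint at $k=0$ for a profile of free actions. Let $v_{N,B}$ be its value.

Give the first family of constraints multipliers $\mu(a,k)\ge0$ and the second family multipliers $J_i(a,k)\ge0$. We view $J_i(a,k)$ as a flow on the edge from $k$ to $k+\one_i$, and set it to zero if that edge is not in the grid. Write
\begin{gather*}
\Out(a,k)=\sum_iJ_i(a,k),\qquad \In(a,k)=\sum_iJ_i(a,k-\one_i),\qquad \mu_r(j)=\sum_{(a,k):\,a_i=r,\,k_i=j}\mu(a,k),\\
M(a)=\mu(a,0)+(N-1)\Out(a,0),\qquad \rho_r=N\mu_r(0),
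\end{gather*}
where $i$ in the definition of $\mu_r$ is the owner of action $r$. By strong duality, $v_{N,B}$ is also the value of
\begin{align*}
\label{dual}
\max_{\mu,J\ge0}:\quad & \sum_aM(a)f(a)-\sum_r\rho_rc_r \tag{Dual}\\
\text{subject to}:\quad & \textstyle\sum_{a,k}\mu(a,k)=1 \tag{D1}\label{D1}\\
& N\cdot\In(a,k)\le\mu(a,k)+(N-1)\Out(a,k) && \forall a,\ k\ne0 \tag{D2}\label{D2}\\
& \Out(a,k)\le B\mu(a,k) && \forall a,k \tag{D3}\label{D3}\\
& \mu_r(0)\ge\mu_r(1)\ge\dots\ge\mu_r(K) && \forall r \tag{D4}\label{D4}
\end{align*}
The four constraints correspond to $v$, $G$, $z$ and $C$. Constraint \eqref{D3} is absent when $B=\infty$.

A dual solution nearly describes a contract. The principal draws $(a,k)$ from $\mu$ and tells agent $i$ only $(a_i,k_i)$. Her share is the flow that enters $k$ in her direction, divided by $\mu(a,k)$. The next section supplies the one missing part, the incentives of agents with $k_i=0$.

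\section{Optimal Mechanisms}
\label{sec:main}

\begin{theorem}
\label{thm:main}
For every known technology and every $B\in[1,\infty]$,
\[
\underline V_B=\overline V_B=V_B~.
\]
In particular, the optimal guarantee over all mechanisms with budget $B$ is $V_B$, and secret linear contracts come arbitrarily close to it.
\end{theorem}

Since $\underline V_B\le\overline V_B$, the theorem follows from two lemmas.

\begin{lemma}
\label{lem:lower}
For every $\varepsilon>0$ there is a secret linear contract with budget $B$ that has, for every $\Acts\supseteq\Acts_0$, an equilibrium in which the principal earns at least $V_B-\varepsilon$.
\end{lemma}

\begin{lemma}
\label{lem:upper}
For every $\varepsilon>0$ there is a technology $\Acts\supseteq\Acts_0$ in which no obedient plan with budget $B$ earns more than $V_B+\varepsilon$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:lower}}

We first compare the finite program with the continuous one. Let $\bar c=\sum_{r\in R}c_r$.

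\begin{claim}
\label{clm:smooth}
For all $B\in[1,\infty]$, we have $V_B\le v_{N,B}+n\bar c/N$.
\end{claim}

\begin{proof}
Take an optimal solution of \eqref{primal}. Since $\sum_{j=0}^Kd_r(j)\le Nc_r$ and $K=N^2$, there is a first index $K_r\le K$ with $d_r(K_r)\le c_r/N$. For all integers $j\ge0$, put $\hat d_r(j)=d_r(j)$ if $j<K_r$ and $\hat d_r(j)=0$ otherwise. Then $\hat d_r\ge0$ and $\sum_j\hat d_r(j)\le Nc_r$.

For $a\in\Acts_0$ and $k\in\mathbb Z_+^n$, put $\hat k_i=\min\{k_i,K_{a_i}\}$ and $\hat G_a(k)=\min\{f(a),G_a(\hat k)\}$. The first primal constraint gives
\begin{equation}
\label{eq:s1}
\hat G_a(k)+Bz_a(\hat k)\le v_{N,B}+\frac{n\bar c}{N}+\sum_i\hat d_{a_i}(k_i)~.
\end{equation}
Moreover, for every $i$,
\begin{equation}
\label{eq:s2}
(N-1)\hat G_a(k)-N\hat G_a(k+\one_i)\le z_a(\hat k)~.
\end{equation}
Indeed, the left side is nonpositive if $k_i\ge K_{a_i}$ or if $\hat G_a(k+\one_i)=f(a)$. Otherwise $\hat G_a(k+\one_i)=G_a(\hat k+\one_i)$, and the second primal constraint applies.

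For $t\in\R_+^n$, let $\xi_1,\dots,\xi_n$ be independent Poisson variables with means $Nt_1,\dots,Nt_n$. Define $g_a(t)=\E[\hat G_a(\xi)]$ and $m_{a_i}(t_i)=\E[\hat d_{a_i}(\xi_i)]$. These functions are smooth, with $g_a(0)=f(a)$, $0\le g_a\le f(a)$ and $m_r\ge0$. Each Poisson probability integrates to $1/N$ over $t_i\ge0$, so $\int m_r\le c_r$. Finally, $\partial_ig_a=N\E[\hat G_a(\xi+\one_i)-\hat G_a(\xi)]$, so \eqref{eq:s2} gives
\[
-\partial_ig_a(t)-g_a(t)\le\E[z_a(\hat\xi)]\qquad\text{for all }i.
\]
For finite $B$, the expectation of \eqref{eq:s1} now shows that $(v_{N,B}+n\bar c/N,g,m)$ is feasible for \eqref{P}. For $B=\infty$ we have $\partial_ig_a\ge-g_a$. Hence $g_a(t)\ge f(a)e^{-|t|}$, and the same expectation gives feasibility for \eqref{Pinf}.
\end{proof}

For the next three claims, fix a \emph{finite} $B$ and a feasible solution $(\mu,J)$ of \eqref{dual} with objective value $D\ge0$. For any nonnegative numbers $\varphi_a(k)$,
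\begin{equation}
\label{eq:parts}
\sum_{a,k}\Big(\mu(a,k)\varphi_a(k)+\sum_iJ_i(a,k)\big((N-1)\varphi_a(k)-N\varphi_a(k+\one_i)\big)\Big)\ge\sum_aM(a)\varphi_a(0)~.
\end{equation}
This holds because the coefficient of $\varphi_a(k)$ on the left is $M(a)$ for $k=0$ and is nonnegative otherwise, by \eqref{D2}.

Taking $\varphi_a(k)=(1-1/N)^{|k|}$ gives $\sum_aM(a)\le1$. Hence $D\le\bar y$ and, since $D\ge0$, also $\sum_r\rho_rc_r\le\bar y$. Let $c_{\min}$ be the least positive known cost, or $1$ if there is none. We obtain
\[
\sum_{r\in R^+}\rho_r\le\Gamma,\qquad\text{where }\Gamma=\frac{\bar y}{c_{\min}}~.
\]
Set $\eta=4n\Gamma/\sqrt N$. Define a symmetric nonnegative matrix $Q$, indexed by $R^+$, by
\[
Q_{rr'}=\frac1B\sum_{a:\,r\in a,\ r'\in a}M(a)~.
\]
We extend vectors $s\in\R^{R^+}$ by zero to all of $R$ and write $s(a)=\sum_is_{a_i}$. Then $s^\top Qs=\frac1B\sum_aM(a)s(a)^2$.

\begin{claim}
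\label{clm:matrix}
For every $s\in\R^{R^+}$, we have $s^\top Qs\le\sum_{r\in R^+}(\rho_r+\eta)s_r^2$.
\end{claim}

\begin{proof}
Since $Q$ is nonnegative and both sides are homogeneous, we may assume that $s\ge0$ and $\max_rs_r=\sqrt N$. Let $x_a(k)=\sum_i(s_{a_i}-k_i)^+$ and apply \eqref{eq:parts} to $\varphi=x^2$. We have $x_a(0)=s(a)$ and $x\le n\sqrt N$. Along an edge $x$ falls by at most $1$, so $(N-1)\varphi_a(k)-N\varphi_a(k+\one_i)\le2Nx_a(k)$. With \eqref{D3} this gives
\[
B\cdot s^\top Qs\le(n\sqrt N+2NB)\sum_{a,k}\mu(a,k)x_a(k)~.
\]
By \eqref{D4},
\[
\sum_{a,k}\mu(a,k)x_a(k)=\sum_r\sum_j\mu_r(j)(s_r-j)^+\le\sum_r\frac{\rho_r}{N}\Big(\frac{s_r^2}{2}+s_r\Big)~.
\]
Combining these bounds and using $B\ge1$,
\[
s^\top Qs\le\Big(1+\frac{n}{2\sqrt N}\Big)\sum_r\rho_r(s_r^2+2s_r)\le\sum_r\rho_rs_r^2+2\Gamma\sqrt N+\frac{n}{2\sqrt N}\cdot3\Gamma N~.
\]
The last two terms add up to at most $4n\Gamma\sqrt N=\eta N\le\eta\sum_rs_r^2$.
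\end{proof}

\begin{claim}
\label{clm:system}
There is a vector $s\ge0$ such that $s(a)\le1/(4\sqrt N)$ for all $a$ and
\begin{equation}
\label{eq:system}
\mu_r(0)+\frac1B\sum_{a:\,r\in a}M(a)s(a)=(\rho_r+2\eta)s_r\qquad\forall r\in R^+~.
\end{equation}
\end{claim}

\begin{proof}
Equation \eqref{eq:system} reads $Ss=\rho/N$, where $S=\mathrm{diag}(\rho_r+2\eta)-Q$ and $\rho$ is restricted to $R^+$. By Claim~\ref{clm:matrix}, all eigenvalues of $S$ are at least $\eta$. So the equation has a solution $s$, which is the unique minimizer of $\frac12s^\top Ss-\rho^\top s/N$. Replacing each coordinate by its absolute value does not increase this function, so $s\ge0$. Finally, $\|s\|_2\le\Gamma/(N\eta)=1/(4n\sqrt N)$.
\end{proof}

\paragraph{The contract.} Fix this vector $s$. A signal is a pair $(r,j)$, and we call $j$ its \emph{grade}. The principal draws one of the following states with probability proportional to its weight. States of weight zero are omitted.
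\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
state & weight & signal of agent $i$ & share of agent $i$\\ \hline
ordinary state $(a,k)$ & $\mu(a,k)$ & $(a_i,k_i)$ & $J_i(a,k-\one_i)/\mu(a,k)$\\
anchor state $a$ & $M(a)s(a)/B$ & $(a_i,0)$ & $Bs_{a_i}/s(a)$
\end{tabular}
\end{center}
By \eqref{D2} and \eqref{D3}, $N\cdot\In\le(1+(N-1)B)\mu\le NB\mu$. Hence the contract has budget $B$, and no flow enters an omitted ordinary state. The total weight $Z$ satisfies $1\le Z\le1+1/(4\sqrt N)$.

\begin{claim}
\label{clm:contract}
For every $\Acts\supseteq\Acts_0$, this contract has an equilibrium in which the principal earns at least $D-(8n\Gamma\bar c+\bar y)/\sqrt N$.
\end{claim}

\begin{proof}
We regard each signal as a separate player and measure utilities with weights in place of probabilities.

\emph{Step 1: grade zero.} Consider assignments $b=(b_r)_{r\in R}$, where $b_r$ is a true action of the owner of $r$, and $b_r=r$ whenever $c_r=0$. Choose one that maximizes
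\[
\Phi(b)=\sum_aM(a)f(b_{a_1},\dots,b_{a_n})-\sum_{r\in R^+}(\rho_r+2\eta)c(b_r)~,
\]
and let signal $(r,0)$ play $b_r$. The assignment $b_r=r$ is available, so
\begin{equation}
\label{eq:phi}
\Phi(b)\ge D-2\eta\bar c~.
\end{equation}
We check that $b_r$ is a best response whatever the positive grades do. If $c_r=0$, the signal $(r,0)$ is never paid and plays a free action. If $r\in R^+$, the signal is paid only in anchor states, where all agents have grade zero. Its total weight is the left side of \eqref{eq:system}. Its utility is therefore
\[
s_r\Big(\sum_{a:\,r\in a}M(a)f(b_{a_1},\dots,b_{a_n})-(\rho_r+2\eta)c(b_r)\Big)~.
\]
As a function of $b_r$, this is $s_r\Phi(b)$ plus a constant. So no deviation is profitable.

\emph{Step 2: positive grades.} With grade zero fixed, the remaining signals play a finite game. Take any mixed Nash equilibrium of it. Together with Step 1, this is an equilibrium of the contract. Let $\varphi_a(k)$ be the expected output when the signals are $(a_i,k_i)_i$, and let $\gamma_r(j)$ be the expected cost of signal $(r,j)$.

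For $j\ge1$, signal $(r,j)$ does not gain by copying the strategy of $(r,j-1)$. If $i$ owns $r$, this says
\[
\sum_{(a,k):\,a_i=r,\,k_i=j-1}J_i(a,k)\big(\varphi_a(k+\one_i)-\varphi_a(k)\big)\ge\mu_r(j)\big(\gamma_r(j)-\gamma_r(j-1)\big)~.
\]
For a signal of weight zero, both sides vanish. Sum over $1\le j\le K$. By \eqref{D4}, each $\gamma_r(j)$ with $j\ge1$ gets a nonnegative coefficient on the right, and $\gamma_r(0)$ gets $-\mu_r(1)\ge-\rho_r/N$. Summing also over $r$,
\begin{equation}
\label{eq:delta}
\Delta:=\sum_{a,k,i}J_i(a,k)\big(\varphi_a(k+\one_i)-\varphi_a(k)\big)\ge-\frac1N\sum_r\rho_rc(b_r)~.
\end{equation}

\emph{Step 3: the payoff.} The principal's weighted payoff in the ordinary states is
\[
\Pi=\sum_{a,k}\mu(a,k)\varphi_a(k)-\sum_{a,k,i}J_i(a,k)\varphi_a(k+\one_i)~.
\]
This equals the left side of \eqref{eq:parts} plus $(N-1)\Delta$. By \eqref{eq:parts}, \eqref{eq:delta} and \eqref{eq:phi},
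\[
\Pi\ge\sum_aM(a)\varphi_a(0)-\sum_r\rho_rc(b_r)\ge\Phi(b)\ge D-2\eta\bar c~.
\]
The weighted wages in the anchor states are at most $\bar y\sum_aM(a)s(a)\le\bar y/(4\sqrt N)$. Also $D/Z\ge D-\bar y/(4\sqrt N)$. So the expected payoff is at least $D-2\eta\bar c-\bar y/(2\sqrt N)$.
\end{proof}

We can now finish the proof of the lemma. If $V_B=0$, the zero contract suffices. Otherwise Claim~\ref{clm:smooth} shows that $v_{N,B}>0$ for large $N$. For finite $B$, apply Claim~\ref{clm:contract} to an optimal dual solution and take $N$ large.

For $B=\infty$, fix a large $N$ and take an optimal dual solution. Mix it, with a small weight, with the feasible solution in which $\mu$ is uniform and $J=0$. The objective changes by an arbitrarily small amount. Now $\mu$ is positive everywhere, so \eqref{D3} holds for some finite budget. The error in Claim~\ref{clm:contract} does not depend on that budget, and the lemma follows. \qed

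\subsection{Proof of Lemma~\ref{lem:upper}}
\label{sec:upper}

For $a\in\Acts_0$, a \emph{dilution} of $F(a)$ is a mixture of $F(a)$ and the point mass $\delta_0$ at zero. There is exactly one dilution with any given mean $g\in[0,f(a)]$. A contract with finite budget acts linearly on dilutions. Indeed $w_i(0)=0$, so the expected wage of agent $i$ is $\alpha_ig$, where
\begin{equation}
\label{eq:linear}
\alpha_i=\frac{\E_{F(a)}[w_i(y)]}{f(a)}\ge0\qquad\text{and}\qquad\sum_i\alpha_i\le B~.
\end{equation}
If $f(a)=0$, we take $\alpha_i=0$.

Take a feasible solution $(v,g,m)$ of \eqref{P}. For $B=\infty$, take a feasible solution of \eqref{Pinf} and let $g_a(t)=f(a)e^{-|t|}$. Fix $\delta>0$. Since $m_r$ is continuous and integrable, there is a rational $T_r>0$ with $m_r(T_r)<\delta$. Choose a small $h>0$ such that every $T_r$ is a multiple of $h$. We also require that, over distances up to $h$, each $m_r$ varies by at most $\delta$ on $[0,T_r]$ and each $\partial_ig_a$ varies by at most $\delta$ on $\prod_j[0,T_{a_j}]$.

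The technology has the actions $(r,t)$ for $r\in R$ and $t\in\{0,h,\dots,T_r\}$, with cost $c_r-\int_0^tm_r\ge0$. At the profile $(a_i,t_i)_i$, output follows the dilution of $F(a)$ with mean $g_a(t)$. Identifying $(r,0)$ with $r$, this is a finite technology that contains $\Acts_0$.

Consider any obedient plan. Expectations below are over its random profile $(a,t)$. Let $W_i$ be the expected wage of agent $i$ at that profile. If $t_i<T_{a_i}$, let $hL_i$ be the expected wage she would lose by playing $(a_i,t_i+h)$, with the contract held fixed. This deviation saves a cost of at least $h(m_{a_i}(t_i)-\delta)$. If $t_i=T_{a_i}$, put $L_i=0$, which exceeds $m_{a_i}(t_i)-\delta$. So \eqref{eq:obey} gives
\begin{equation}
\label{eq:loss}
\E[L_i]\ge\E[m_{a_i}(t_i)]-\delta~.
\end{equation}

Suppose $B=\infty$. The deviation changes the output distribution from some $F$ to $e^{-h}F+(1-e^{-h})\delta_0$. Wages are nonnegative, so $hL_i\le(1-e^{-h})W_i$, and hence $L_i\le W_i$. By \eqref{eq:loss}, the principal earns
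\[
\E\Big[g_a(t)-\sum_iW_i\Big]\le\E\Big[g_a(t)-\sum_im_{a_i}(t_i)\Big]+n\delta\le v+n\delta~.
\]

Suppose $B<\infty$, and let $z=\max_i(-\partial_ig_a(t)-g_a(t))^+$. By \eqref{eq:linear}, $W_i=\alpha_ig_a(t)$ and $L_i\le\alpha_i(g_a(t)+z+\delta)$. Thus $\sum_iL_i\le\sum_iW_i+B(z+\delta)$. By \eqref{eq:loss}, the principal earns at most
\[
\E\Big[g_a(t)+Bz-\sum_im_{a_i}(t_i)\Big]+(n+B)\delta\le v+(n+B)\delta~.
\]
In both cases, take $v$ close to $V_B$ and $\delta$ small. \qed

\subsection{Comparison between Secret and Public Contracts}
\label{sec:compare}

Our benchmark is the team result of~\cite{pt}. We state it after dividing the total share $\beta$ optimally, which is in proportion to $\sqrt{c(a_i)}$.

\begin{theorem*}[Peng and Tang~\cite{pt}]
A public lottery over linear contracts with budget $1$ guarantees
\[
\VPT=\max_{a\in\Acts_0}\ \sup_{0<\beta<1}\ \frac{\beta f(a)-\kappa(a)^2}{-\ln(1-\beta)}~.
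\]
\end{theorem*}

Thus $\VPT\le V_1\le V_B\le V_\infty$. Substituting $\beta=1-e^{-T}$ shows that $\VPT$ is the least $v\ge0$ with
\begin{equation}
\label{eq:pt}
\int_0^\infty\big(f(a)e^{-t}-v\big)^+\dd t\le\kappa(a)^2\qquad\forall a\in\Acts_0~.
\end{equation}
Condition \eqref{eq:pt} treats each known profile separately. In \eqref{Pinf}, one function $m_r$ must serve every profile that contains $r$. This is the only source of a gap.

\begin{proposition}
Suppose that no costly known action belongs to two known profiles with positive expected output. This holds, for example, when $n=1$. Then $V_B=\VPT$ for all $B$, so the lottery of Peng and Tang is optimal among all mechanisms.
\end{proposition}

\begin{proof}
Let $v=\VPT$. For each profile $a$ with $f(a)>0$ and each costly $a_i$, let $\theta_i=\sqrt{c(a_i)}/\kappa(a)$ and $m_{a_i}(t)=\theta_i(f(a)e^{-t/\theta_i}-v)^+$. Let all other $m_r$ be zero. By \eqref{eq:pt}, $\int m_{a_i}\le\theta_i^2\kappa(a)^2=c(a_i)$. If $\kappa(a)>0$, convexity gives $\sum_i\theta_ie^{-t_i/\theta_i}\ge e^{-|t|}$, with the sum over costly $a_i$. This is the covering constraint for $a$. If $\kappa(a)=0$, then $f(a)\le v$ by \eqref{eq:pt}. Hence $V_\infty\le v$.
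\end{proof}

Call a known technology \emph{anonymous} if each agent can shirk for free or work at cost $c>0$, and expected output is $f_k$ when $k$ agents work. Here the optimal guarantee comes from moving one maximum inside an integral.

\begin{proposition}
\label{prop:anon}
For an anonymous known technology,
\begin{align*}
\VPT&=\min\Big\{v\ge f_0:\ \max_{1\le k\le n}\int_0^\infty\frac{(f_ke^{-kt}-v)^+}{k}\dd t\le c\Big\},\\
V_\infty&=\min\Big\{v\ge f_0:\ \int_0^\infty\max_{1\le k\le n}\frac{(f_ke^{-kt}-v)^+}{k}\dd t\le c\Big\}.
\end{align*}
\end{proposition}

\begin{proof}
The first formula is \eqref{eq:pt} with $\kappa^2=k^2c$. In \eqref{Pinf}, shirking has $m_r=0$. The program is convex and symmetric, so we may assume that all work actions have the same function $m$. Setting $t_i=t$ for $k$ workers and $t_i=0$ for the others gives $v\ge f_0$ and $m(t)\ge(f_ke^{-kt}-v)^+/k$ for $k\ge1$. These conditions are also sufficient, because $e^{-(t_1+\dots+t_k)}\le\frac1k\sum_{i\le k}e^{-kt_i}$. The minimum is attained since the integral is continuous in $v$.
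\end{proof}

The next theorem separates secret contracts from all public lotteries, linear or not. It also covers confidential offers, in which each agent sees her own contract only.

\begin{theorem}
\label{thm:gap}
Let $n\ge2$ and $\Y=\{0,1\}$. Consider the anonymous technology with $f_k=(k/n)^2$ and $c=1/n^2$, whose first-best surplus is $1-1/n$. Then $V_\infty\ge1/150$. On the other hand, no mechanism in which each agent learns her own wage schedule before acting has a positive guarantee.
\end{theorem}

\begin{proof}
Put $x=k/n$ and $u=nt$ in Proposition~\ref{prop:anon}. It shows that $v=V_\infty$ satisfies
\[
\int_0^\infty\max_{x}\big(xe^{-xu}-v/x\big)^+\dd u\le1~.
\]
Let $x_0=\lfloor n/2\rfloor/n\in[\frac13,\frac12]$. Use $x=1$ for $u\le\ln4$ and $x=x_0$ for $\ln4\le u\le(\ln8)/x_0$. The integral is then at least $\frac34+(\frac12-\frac18)-9v\ln8$. Hence $v\ge1/(72\ln8)>1/150$.

For the second statement, let each agent choose $x_i\in\{0,h,2h,\dots,1/n\}$ at cost $x_i^2$, and let output be $1$ with probability $X^2$, where $X=\sum_ix_i$. This technology contains the known one. Fix an equilibrium. Let $X_i$ be the expectation of $X$ given the information and the action of agent $i$. If $x_i>0$, she does not gain by playing $x_i-h$, so
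\[
\big(w_i(1)-w_i(0)\big)(2hX_i-h^2)\ge2hx_i-h^2~.
\]
Since $w_i\ge0$ and $X_i\ge h$, this gives $w_i(1)X_i\ge x_i-h/2$. The last inequality also holds if $x_i=0$. She knows $w_i(1)$, so by Jensen's inequality her expected wage is at least
\[
\E[w_i(1)X^2]\ge\E[w_i(1)X_i^2]\ge\E[(x_i-h/2)X_i]=\E[(x_i-h/2)X]~.
\]
Total wages are thus at least $\E[X^2]-nh/2$. The principal earns at most $nh/2$, and $h$ is arbitrarily small.
\end{proof}

How far can free riding be overcome? Define the \emph{productivity} of a known technology as the least $p\in[0,\infty]$ such that $f(a)\le p\,\kappa(a)^2$ for all $a\in\Acts_0$, with $p=\infty$ if no finite value works. The guarantees in~\cite{dt,pt} are positive exactly when $p>1$.

\begin{theorem}
\label{thm:log}
The infimum of the productivity over all $n$-agent known technologies with $V_\infty>0$ is $(e+o(1))/\ln n$.
\end{theorem}

\begin{proof}
The anonymous technology with $f_k=(k/n)^2$ and $c=1/(pn^2)$ has productivity $p$. By Proposition~\ref{prop:anon}, it has $V_\infty>0$ if $\int_0^\infty\max_{k\le n}ke^{-kt}\dd t>1/p$. On $[\frac1{k+1},\frac1k]$ the integrand is at least $k/e$. So the integral is at least $\frac1e\sum_{k=1}^n\frac1{k+1}=(1/e+o(1))\ln n$. This bounds the infimum from above.

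For the other direction, fix $\delta\in(0,1)$ and let $H(t)=\max_{1\le\lambda\le n/\delta}\lambda e^{-\lambda t}$. The maximum is at $\lambda=n/\delta$ for $t\le\delta/n$, at $\lambda=1/t$ for $\delta/n\le t\le1$, and at $\lambda=1$ for $t\ge1$. Thus
\[
I:=\int_0^\infty H(t)\dd t=1+\frac{\ln(n/\delta)}{e}~.
\]
Set $m_r=c_rH/I$. Consider $a$ with $\kappa(a)>0$. Let $E$ be the set of agents with $\sqrt{c(a_i)}\ge\delta\kappa(a)/n$, and let $\kappa_E=\sum_{i\in E}\sqrt{c(a_i)}\ge(1-\delta)\kappa(a)$. The weights $\theta_i=\sqrt{c(a_i)}/\kappa_E$, $i\in E$, lie in $[\delta/n,1]$ and sum to $1$. Using $\lambda=1/\theta_i$ and convexity,
\[
\sum_im_{a_i}(t_i)\ge\frac{\kappa_E^2}{I}\sum_{i\in E}\theta_ie^{-t_i/\theta_i}\ge\frac{(1-\delta)^2}{I}\,\kappa(a)^2e^{-|t|}~.
\]
If $p\le(1-\delta)^2/I$, then profiles with $\kappa(a)=0$ have $f(a)=0$, and $v=0$ is feasible in \eqref{Pinf}. Take $\delta=1/\ln n$.
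\end{proof}

The gains in Theorems~\ref{thm:gap} and~\ref{thm:log} need wages that sometimes exceed output, as Lemma~\ref{lem:output} below shows. A strict gain over $\VPT$ does not.

\begin{proposition}
For the anonymous technology with $n=2$, $(f_0,f_1,f_2)=(0,1,3)$ and $c=3/4$, we have $V_1>\VPT$.
\end{proposition}

\begin{proof}
The profile with two workers satisfies \eqref{eq:pt} for every $v\ge0$. So $\VPT=e^{-L}$, where $1-e^{-L}-Le^{-L}=c$. In particular $L\ge\ln4$.

Take a feasible solution of \eqref{P} for $B=1$, and let $m_1,m_2$ belong to the two work actions. The first constraint says that $g_a$ and every $-\partial_ig_a$ are at most $v+\sum_im_{a_i}(t_i)$. Let $u(t)=\int_0^t(2v+m_1+m_2)$. If only agent $i$ works, integrating along the $i$-th axis gives $1\le v+m_i(t)+\int_0^t(v+m_i)$. Hence $u'+u\ge2$. If both work, integrating along the diagonal gives $u'+2u\ge3$.

The second inequality implies $u(t)\ge\frac32(1-e^{-2t})$, so $u(\ln\frac32)\ge\frac56$. By the first, $e^t(2-u(t))$ is nonincreasing. Therefore $u(L)\ge2-\frac74e^{-L}$. Since $u(L)\le2vL+2c$, we get
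\[
vL\ge1-c-\tfrac78e^{-L}=(L+\tfrac18)e^{-L}~.
\]
So $V_1\ge(1+\frac1{8L})\VPT$.
\end{proof}

\section{Optimal Mechanisms for Partnerships}
\label{sec:partner}

We turn to the other problem of Dai and Toikka~\cite{dt}. In a partnership there is no outside claimant, so contracts satisfy $\sum_iw_i(y)=y$. The objective is the worst-case surplus, that is, expected output minus total cost. They proved that fixed profit shares are optimal among deterministic contracts. For finite $B$, let
\[
U_B=\max_{a\in\Acts_0}\Big(f(a)-\frac{\kappa(a)^2}{B}\Big)\ge0~.
\]

\begin{theorem}
\label{thm:partner}
The optimal surplus guarantee of a partnership over all mechanisms is $U_1$, and fixed, publicly known shares attain it. The same holds if the mechanism may pay out less than the output.
\end{theorem}

The upper bound holds even for output, before costs are subtracted.

\begin{lemma}
\label{lem:output}
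For every finite $B\ge1$ and $\varepsilon>0$, there is a technology $\Acts\supseteq\Acts_0$ in which every obedient plan with budget $B$ has expected output at most $U_B+\varepsilon$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ and a positive integer $N$. Let $h_r=\sqrt{c_r}/N$, $h=\max_rh_r$ and $\bar\kappa=\max_{a\in\Acts_0}\kappa(a)$. The actions are $(r,x)$ for $x\in\{0,h_r,\dots,Nh_r\}$, with cost $x^2$. At the profile $(a_i,x_i)_i$, put $X=\sum_ix_i$, and let output follow the dilution of $F(a)$ with mean
\[
\min\Big\{f(a),\ U_B+\delta\bar\kappa^2+\frac{(1-\delta)X^2}{B}\Big\}~.
\]
If $x_i=\sqrt{c(a_i)}$ for all $i$, the second term is at least $U_B+\kappa(a)^2/B\ge f(a)$. So the technology contains $\Acts_0$.

Take an obedient plan, and let $\alpha_i$ be the random shares given by \eqref{eq:linear}. Suppose agent $i$ replaces $(r,x_i)$, where $x_i>0$, by $(r,x_i-h_r)$. She saves $2h_rx_i-h_r^2$ and lowers expected output by at most $2h_r(1-\delta)X/B$. Divide this obedience constraint by $2h_r$ and sum over her actions. This gives
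\[
\frac{1-\delta}{B}\,\E[\alpha_iX]\ge\E[x_i]-\frac h2~,
\]
where actions with $x_i=0$ satisfy the bound trivially. Summing over $i$ and using $\sum_i\alpha_i\le B$, we obtain $\E[X]\le nh/(2\delta)$. Since $X\le\bar\kappa$, expected output is at most $U_B+\delta\bar\kappa^2+\bar\kappa nh/(2\delta)$. Take $\delta$ small and then $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partner}]
The upper bound is Lemma~\ref{lem:output} with $B=1$. For the lower bound we recall the argument of~\cite{dt}. Let $a$ attain $U_1$. Give agent $i$ the share $\theta_i=\sqrt{c(a_i)}/\kappa(a)$, or $1/n$ if $\kappa(a)=0$. Agents with $\theta_i=0$ play their free action $a_i$. The others play a maximizer $b$ of $f(b)-\sum_{i:\,\theta_i>0}c(b_i)/\theta_i$. This is an equilibrium. Its surplus is at least the maximum of that function, which is at least $f(a)-\kappa(a)^2$.
\end{proof}

\begin{remark*}
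We close with a consequence and with the limits of our results.
\begin{itemize}
\item Lemma~\ref{lem:output} also gives $V_B\le U_B$. Hence $V_1>0$ if and only if $\VPT>0$: no mechanism that pays wages out of output can cross the threshold of Dai and Toikka. In the team of Theorem~\ref{thm:gap}, the principal needs both secrecy and the ability to pay more than the output. Either one alone guarantees nothing.
\item Theorem~\ref{thm:main} gives a contract within any $\varepsilon$ of the optimum. We do not claim that the supremum is attained. The contract requires commitment to a draw that the agents do not see, and it comes from a linear program whose size is exponential in $n$.
\item The conjecture in~\cite{pt} concerns the smaller class of public lotteries, and we neither use nor decide it. Section~\ref{sec:compare} shows that it cannot be extended to all mechanisms.
\end{itemize}
\end{remark*}

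\end{document}
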